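\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newenvironment{proof}{\par\noindent Proof:\ }{\hfill$\square$\par\medskip}

\newcommand{\CC}{{\bf C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\Mt}{\widetilde{M}^{log}}
\newcommand{\It}{\widetilde{I}^{log}}
\newcommand{\lra}{\longrightarrow}

\title{On the ${\mathcal D}$-module $\widetilde M^{log}$ and logarithmic comparison in dimensions 4 and 5}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\bf Abstract.-} For an arbitrary reduced hypersurface $f=0$ in $\CC^n$ with $n\le 4$, we show that the logarithmic comparison theorem holds if and only if the natural morphism $\Mt\to\cO[1/f]$ is an isomorphism, that is, if and only if the annihilator of $1/f$ is generated by operators of order one. The bound on $n$ is optimal: the equivalence fails for $(x^3+y^3+z^3)(z+ux+vy)$ in $\CC^5$.

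{\bf Math. Classification:} 32C38, 14F40, 32S25.

\section{Introduction}

Write $\cO=\CC\{x_1,\dots,x_n\}$, let $\DD$ be its ring of differential operators, and fix a reduced $f\in\cO$ vanishing at the origin. A derivation $\delta$ is logarithmic \cite{Saito} when $a_\delta=\delta(f)/f$ belongs to $\cO$. The operators $\delta+a_\delta$ are exactly the operators of order at most one that annihilate $1/f$. They generate a left ideal $\It$, and there is a natural morphism
$$\psi:\Mt=\DD/\It\lra\cO[1/f],\qquad P\mapsto P(1/f).$$
The {\em logarithmic comparison theorem} (LCT) is said to hold for $f$ if the inclusion $\Omega^\bullet(\log f)\to\Omega^\bullet[1/f]$ of logarithmic forms into meromorphic forms is a quasi-isomorphism of complexes of sheaves near the origin.

For $n=2$, Castro Jim\'enez and Ucha Enr\'{\i}quez \cite[Theorems 2.5, 2.6]{CU} showed that $\psi$ is an isomorphism exactly when LCT holds, and that this happens exactly when $f$ is quasi-homogeneous (see also \cite{CMNC}). The surface studied at the end of their paper shows that quasi-homogeneity is no longer necessary for $n=3$. Torrelli \cite[\S3.3]{T07} asked whether the first equivalence holds for every hypersurface. It is known for free divisors of Spencer type \cite{CU2,CN}, for isolated singularities, and for tame locally quasi-homogeneous divisors (see \cite{T07,BS}).

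We determine all the dimensions in which it holds. {\em For $n\le4$ and any reduced $f$, the morphism $\psi$ is an isomorphism if and only if LCT holds} (theorem \ref{main}). No freeness, tameness, holonomicity or homogeneity is assumed. {\em For every $n\ge5$ there is a reduced $f$ for which $\psi$ is an isomorphism and LCT fails} (theorem \ref{example}). The implication from LCT to $\psi$ is valid for all $n$ (proposition \ref{cone}).

Several tools come from earlier work. The complex of $\DD$-modules induced by the logarithmic complex is used in \cite{CN,BS}. Local cohomology and weights were introduced in this problem in \cite{CNM,CMNC}. Logarithmic derivations of nonzero trace are central in the proofs that a free divisor with LCT is strongly Euler homogeneous for $n\le4$ \cite{CMNC,GS,dV}, a statement which is false for $n\ge5$ \cite{LZ}. To these we add the differential $d+\iota_\theta$ and the localization argument of equivariant de Rham theory \cite{W,AB}.

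\section{The module $\Mt$ and the logarithmic complex in any dimension.}

We take representatives on a small polydisc $X$ and use the same letters for sheaves and for their stalks. Let $Z$ be the set of points where all logarithmic derivations vanish. For $n\ge2$ it lies in the singular locus of $f=0$. We call $f$ {\em strongly Euler homogeneous} at $p$ if some logarithmic $\delta$ has $\delta(p)=0$ and $a_\delta(p)\neq0$. The following known facts will be used.
\begin{itemize}
\item The modules $\Omega^k(\log f)$ are reflexive. Logarithmic forms are stable under exterior product and under contraction with logarithmic derivations \cite{Saito}.
\item If $Ann_\DD(1/f)=\It$, then $1/f$ generates $\cO[1/f]$ \cite[Proposition 1.3]{T04}. So $\psi$ is an isomorphism if and only if $Ann_\DD(1/f)$ is generated by operators of order one. By coherence this is an open condition, and it is not affected by multiplying $f$ by a unit.
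\item At a point of $f=0$ outside $Z$, in suitable coordinates, $f$ is a unit times a germ $f'$ in $n-1$ variables \cite[Lemma 3.5]{Saito}. LCT holds for $f$ if and only if it holds for $f'$ \cite[Lemma 2.2]{CNM}. The same is true of the bijectivity of $\psi$, since the morphism for $f$ is the inverse image of the one for $f'$ under a projection. If $f'$ is strongly Euler homogeneous, so is $f$.
\item The annihilator of $f^s$ in $\DD[s]$ contains an operator which is monic in $s$ \cite[Theorem 6.3]{K}.
\item (Kashiwara's lemma, \cite{K2}.) A coherent $\DD$-module supported on a submanifold $Y=\{x_1=\dots=x_c=0\}$ has the form $M_0[\partial_1,\dots,\partial_c]$, where $M_0$ is the coherent $\DD_Y$-module of sections killed by $x_1,\dots,x_c$.
\end{itemize}

Put
$$Q=\Omega^\bullet[1/f]/\Omega^\bullet(\log f),$$
so that LCT means that $Q$ is exact. For a left $\DD$-module $N$ we regard $Q\otimes_\cO N$ as a complex, with differential
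$$\omega\otimes m\mapsto d\omega\otimes m+\sum_i dx_i\wedge\omega\otimes\partial_i m.$$
In particular $\cQ=Q\otimes_\cO\DD$ is a complex of right $\DD$-modules, and
\begin{equation}\label{tensor}
\cQ\otimes^L_\DD N\simeq Q\otimes_\cO N\qquad\hbox{if $N$ is flat over $\cO$.}
\end{equation}
We write $\hO_p$ for the completion of $\cO_p$, and $\widehat Q_p=Q_p\otimes\hO_p$. Part (2) of the next proposition is proved in \cite{CN} for free divisors and in \cite{BS} when the logarithmic stratification is locally finite.

\begin{proposition}\label{cone}
The complex $\cQ$ has coherent cohomology. Moreover:
\begin{enumerate}
\item[(1)] $\psi$ is an isomorphism if and only if $H^{n-1}(\cQ)=H^n(\cQ)=0$.
\item[(2)] LCT holds if and only if $\cQ$ is exact near the origin. In that case $\psi$ is an isomorphism.
\item[(3)] If the support $Y$ of the cohomology of $\cQ$ is not empty, there is a smooth point $p$ of $Y$ such that $\widehat Q_p$ is not exact.
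\end{enumerate}
\end{proposition}
\begin{proof}
The complex $\Omega^\bullet[1/f]\otimes\DD$ is the usual resolution of the coherent right module $\Omega^n[1/f]$, placed in degree $n$. The terms of $\Omega^\bullet(\log f)\otimes\DD$ are coherent. Hence $\cQ$ has coherent cohomology, and locally it is quasi-isomorphic to a bounded complex $L$ of free right $\DD$-modules of finite rank.

(1) Let $dx=dx_1\wedge\dots\wedge dx_n$. The module $\Omega^n(\log f)$ has basis $dx/f$, and $\Omega^{n-1}(\log f)$ consists of the forms $\iota_\delta dx/f$ with $\delta$ logarithmic. The differential sends $\iota_\delta dx/f\otimes1$ to
$$\frac{dx}{f}\otimes(\delta+{\rm div}\,\delta-a_\delta)=-\frac{dx}{f}\otimes(\delta+a_\delta)^t,$$
where ${}^t$ is transposition. So $H^n(\Omega^\bullet(\log f)\otimes\DD)\to\Omega^n[1/f]$ is the morphism of right modules associated with $\psi$. Its kernel is $H^{n-1}(\cQ)$ and its cokernel is $H^n(\cQ)$.

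(2) If $\cQ$ is exact then so is $Q$, by (\ref{tensor}). The converse is a standard argument. Suppose that $L\otimes_\DD\cO$ is exact. By Cartan's theorem B, its sections over a Stein open set form an exact complex of Fr\'echet spaces. This complex stays exact after completed tensor product with the nuclear space $\cO(V)$, for $V$ a polydisc. Thus $L\otimes_\DD\cO_{X\times X}$ is exact, with $\DD$ acting on the first factor. The cohomology of $\cO_{X\times X}$ with support in the diagonal is concentrated in degree $n$, where it is the sheaf $\DD^\infty$ of operators of infinite order. So $L\otimes_\DD\DD^\infty$ is exact. Since $\DD^\infty$ is faithfully flat over $\DD$ \cite{SKK}, $L$ is exact.

(3) We work near a smooth point of $Y$, where $Y$ has ideal $I$ and codimension $c$. By biduality the cohomology of $L'={\mathcal H}om_\DD(L,\DD)$ also has support $Y$. By Kashiwara's lemma, $H^{j-c}(L'/IL')$ is the coherent $\DD_Y$-module $M_j$ corresponding to $H^j(L')$. Choose good filtrations on the $M_j$. By Baire's theorem there is a point $p\in Y$ at which all their graded pieces are free over $\cO_{Y,p}$. The stalks $M_{j,p}$ are then free, and they are not all zero. Therefore $L'_p/{\mathfrak m}_pL'_p$ is not exact. Its $\CC$-linear dual is $L_p\otimes_\DD\hO_p$, which is quasi-isomorphic to $\widehat Q_p$.
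\end{proof}

\begin{proposition}\label{spectral}
Let $I\subset\cO_p$ be an ideal containing $f$, whose zero set contains the germ of $Y$. Let $N$ be a left $\DD_p$-module which is flat over $\cO_p$. There is a spectral sequence
$$E_1^{k,q}=H^q_I(\Omega^k(\log f)_p)\otimes_\cO N\ \Longrightarrow\ H^{k+q-1}(Q_p\otimes_\cO N),$$
where $d_1$ is induced by the differential of $\Omega^\bullet(\log f)\otimes N$.
\end{proposition}
\begin{proof}
For $0\neq h\in I$, every element of $H^j(\cQ)_p$ is killed by a power of $h$. So $\cQ_p\otimes_\DD\DD[1/h]$ is exact, and by (\ref{tensor}) so is $(Q_p\otimes N)[1/h]$. Form the extended \v Cech complex on a system of generators of $I$. Applied to $Q_p\otimes N$, it does not change the cohomology. Applied to $\Omega^\bullet[1/f]_p\otimes N$, it gives an exact complex, because $f\in I$. Applied to $\Omega^\bullet(\log f)_p\otimes N$, it therefore gives a double complex whose total cohomology in degree $i+1$ is $H^i(Q_p\otimes N)$. Taking \v Cech cohomology first yields the spectral sequence.
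\end{proof}

We now pass to formal coordinates. By flatness, the modules of formal logarithmic forms and derivations are the completions of the convergent ones. In particular, if $\mathfrak z\subset\cO_p$ is the ideal generated by the coefficients of the logarithmic derivations, then every formal logarithmic derivation has its coefficients in ${\mathfrak z}\hO_p$.

\begin{proposition}\label{theta}
Suppose that $\psi$ is an isomorphism at $p\in Z$. There are formal coordinates at $p$, a generator $g$ of $f\hO_p$, and integers $w_1,\dots,w_n,e$ such that
$$\theta=\sum_i w_ix_i\partial_i\qquad\hbox{satisfies}\qquad\theta(g)=eg,$$
with the following properties. If $f$ is strongly Euler homogeneous at $p$, then $e\neq0$. Otherwise $e=0$ and $\sum w_i\neq0$.
\end{proposition}
\begin{proof}
Let $J\subset\DD_p[s]$ be the left ideal generated by the operators $\delta-sa_\delta$, which annihilate $f^s$. If $P(s)f^s=0$, then $P(-1)\in\It$. So $P\in J+(s+1)P'$ for some $P'$, which again annihilates $f^s$. Iterating,
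$$Ann_{\DD_p[s]}f^s\subset\bigcap_{k}\bigl(J+(s+1)^k\DD_p[s]\bigr).$$
Suppose that $a_\delta(p)={\rm div}\,\delta(p)=0$ for every logarithmic $\delta=\sum b_i\partial_i$. Then
$$\delta-sa_\delta=\sum_i\partial_i\circ b_i-{\rm div}\,\delta-sa_\delta\in\DD_p[s]{\mathfrak m}_p.$$
As $\DD_p[s]/\DD_p[s]{\mathfrak m}_p=\CC[\partial_1,\dots,\partial_n,s]$, the annihilator of $f^s$ lies in $\DD_p[s]{\mathfrak m}_p$. This is impossible, because it contains an operator monic in $s$.

Choose $\delta$ with $a_\delta(p)\ne0$ if there is one, and with ${\rm div}\,\delta(p)\neq0$ otherwise. By the formal Jordan decomposition (see \cite{S71,GS}), the semisimple part of $\delta$ is $\sum\lambda_ix_i\partial_i$ in suitable coordinates, and $f\hO_p$ is generated by an eigenvector $g$ of it with eigenvalue $a_\delta(p)$. Here $\sum\lambda_i={\rm div}\,\delta(p)$. For any ${\bf Q}$-linear map $\ell:\CC\to{\bf Q}$, the series $g$ is homogeneous of weight $\ell(a_\delta(p))$ for the weights $\ell(\lambda_i)$. We take $\ell$ nonzero on $a_\delta(p)$ in the first case and on $\sum\lambda_i$ in the second, and clear denominators.
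\end{proof}

\begin{proposition}\label{noneuler}
In proposition \ref{theta}, suppose that $f$ is strongly Euler homogeneous at all nearby points of $f=0$ outside $Z$, but not at $p$. Let ${\mathfrak a}\subset\hO_p$ be the ideal of the quotients $\delta(g)/g$, for $\delta$ a formal logarithmic derivation. Then:
\begin{enumerate}
\item[(1)] Every variable of nonzero weight belongs to $\sqrt{\mathfrak a}$.
\item[(2)] There are weights of both signs, and at least three weights are nonzero.
\item[(3)] $n\ge4$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $g=uf$, so that $\delta(g)/g=a_\delta+\delta(u)/u$. The hypothesis at $p$ says that $\mathfrak a$ is a proper ideal. If $J_g$ is the ideal of the partial derivatives of $g$, then ${\mathfrak a}=J_g:g$. Recall that $g\in\sqrt{J_g}$.

(1) Let $\delta_j=\sum_i b_{ji}\partial_i$ generate the logarithmic derivations, and let $b\in\mathfrak z$. By hypothesis, $sb$ vanishes on the germ of the subset of $X\times\CC^{n+1}$ given by
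$$f=0,\qquad\sum_i b_{ji}\xi_i+sa_{\delta_j}=0\quad\hbox{for all }j.$$
So some power $(sb)^r$ is a combination of these equations. Taking the part of degree $r$ in $(\xi,s)$, we may assume that the coefficients are polynomials in $(\xi,s)$. Substituting $s=1$ and $\xi_i=\partial_i(u)/u$ gives $b^r\in(g)+\mathfrak a$. Hence ${\mathfrak z}\subset\sqrt{\mathfrak a}$, and ${\mathfrak z}\hO_p$ contains the coefficients $w_ix_i$ of $\theta$.

(2) If all nonzero weights had the same sign, $g$ would not involve the corresponding variables, because $e=0$. Some $\partial_i$ would then be logarithmic, contrary to $p\in Z$.

Suppose that exactly two weights are nonzero. Their sum is not zero, so after rescaling and renaming we have $\theta=bx\partial_x-ay\partial_y$, with $a,b$ coprime positive integers and $a\geq2$. By (1) there is a formal derivation $\delta$ with $\delta(g)=y^rg$ for some $r$, and we may take it homogeneous of weight $-ar$. If $x^iy^j$ occurs in $\delta(x)$, then $b(i-1)=a(j-r)$. As $a$ does not divide $b$, we get $i\ge1$ and so $j\ge r$. The other coefficients of $\delta$ have weight at most $-ar$, so they are also divisible by $y^r$. Then $y^{-r}\delta$ is a derivation fixing $g$, which contradicts ${\mathfrak a}\ne\hO_p$.

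(3) By (2) we only have to exclude $n=3$. Up to the sign of $\theta$, two variables then have positive weight and the third one, $t$, has negative weight. So $t$ divides $g$, and $\delta(t)\in(t)$ for every logarithmic $\delta$. The module of derivations killing $g$ is reflexive of rank two. The map $\delta\mapsto\delta(t)/t$ sends it onto $\hO_p$, since $\theta$ goes to a unit. Its kernel is reflexive of rank one, hence free. So the syzygies of the partial derivatives of $g$ form a free module, and $\hO_p/J_g$ has projective dimension at most two. Consequently no nonzero element of $\hO_p/J_g$ is killed by a power of the maximal ideal. By (1) the class of $g$ is killed by such a power. Thus $g\in J_g$, again a contradiction.
\end{proof}

\begin{proposition}\label{low}
Let $n\ge3$, and suppose that $\psi$ is an isomorphism on $X$ and that $Y\subset Z$. If $p$ is a smooth point of $Y$, then $H^i(\widehat Q_p)=0$ unless $2\le i\le n-2$.
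\end{proposition}
\begin{proof}
The vanishing for $i\ge n-1$ follows from (\ref{tensor}) and proposition \ref{cone}(1). For the low degrees, apply proposition \ref{spectral} with $N=\hO_p$ and with $I$ the ideal of $Y$, of height $c\geq2$. By reflexivity $E_1^{k,q}=0$ for $q\le1$. Hence $H^0(\widehat Q_p)=0$, and $H^1(\widehat Q_p)$ is the kernel of $d_1$ on $H^2_I(\hO_p)$. If $c\ge3$ this group is zero.

Let $c=2$, and take $\theta$ and $g$ from proposition \ref{theta}. Contracting with $\theta$, we see that the kernel of $d_1$ is contained in the kernel of $\theta$ on $H^2_I(\hO_p)$. Since ${\mathfrak z}\subset I$, the variables of nonzero weight lie in $I\hO_p$. After a change of the variables of weight zero, and possibly of the sign of $\theta$, we have coordinates $x,y,z_1,\dots,z_{n-2}$ with
$$I\hO_p=(x,y),\qquad\theta=w_1x\partial_x+w_2y\partial_y,\qquad w_1>0.$$
Suppose that $w_2\le0$. The exponents $(i,j)$ of $(x,y)$ occurring in $g$ satisfy $w_1i+w_2j=e$, so one of them, $(i_0,j_0)$, is smallest in both entries. Then $g=x^{i_0}y^{j_0}h$ with $h\notin(x,y)$. The derivation $h\partial_{z_1}$ is logarithmic, which contradicts ${\mathfrak z}\subset I$. So $w_2>0$, and $\theta$ is injective on
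$$H^2_I(\hO_p)=\bigoplus_{i,j\ge1}x^{-i}y^{-j}\,\CC[[z_1,\dots,z_{n-2}]].$$
\end{proof}

\section{Logarithmic comparison up to dimension 4.}

\begin{proposition}\label{euler}
Suppose that $\psi$ is an isomorphism on $X$. If $n\le3$, then $f$ is strongly Euler homogeneous at every point of $f=0$. If $n=4$, this holds at every point of $f=0$ outside $Z$.
\end{proposition}
\begin{proof}
The case $n=1$ is trivial, and we use induction. At a point outside $Z$ we can drop a variable. At a point of $Z$, with $n\le3$, we then apply proposition \ref{noneuler}(3).
\end{proof}

For $n=4$, proposition \ref{low} leaves one cohomology group. The main step is to show that it cannot occur alone.

\begin{proposition}\label{middle}
Let $n=4$ and $p\in Z$, and suppose that $\psi$ is an isomorphism on $X$. If $H^i(\widehat Q_p)=0$ for all $i\neq2$, then $H^2(\widehat Q_p)=0$.
\end{proposition}
\begin{proof}
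Take $\theta$ and $g$ from proposition \ref{theta}. Let $B$ be the algebra of formal meromorphic forms with poles along $g=0$ which have weight zero, that is, which are killed by the Lie derivative $L_\theta$. Let $A\subset B$ be the subalgebra of logarithmic forms. In both the formal logarithmic complex and the formal meromorphic complex, the forms with no component of weight zero make up a complementary subcomplex on which $L_\theta=d\iota_\theta+\iota_\theta d$ is bijective. So $\widehat Q_p$ is quasi-isomorphic to $(B/A,d)$.

The operator $d_\theta=d+\iota_\theta$ is an odd derivation of $A$ and of $B$, and $d_\theta^2=L_\theta=0$. Write $H_\theta=H_\theta^{ev}\oplus H_\theta^{odd}$ for its cohomology. The cohomology of $B/A$ is computed by the double complex $(B/A)[\tau,\tau^{-1}]$ with differential $d+\tau\iota_\theta$, where $\tau$ has degree 2. There are finitely many terms in each total degree, so we have a convergent spectral sequence starting from $H^\bullet(\widehat Q_p)[\tau,\tau^{-1}]$. This page is concentrated in even degrees. Therefore
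\begin{equation}\label{parity}
H_\theta^{odd}(B/A)=0,\qquad H_\theta^{ev}(B/A)\simeq H^2(\widehat Q_p).
\end{equation}
It is enough to prove that $H_\theta(A)\to H_\theta(B)$ is bijective. Let $F$ be the coordinate subspace on which $\theta$ vanishes.

\medskip
\noindent{\em First case: $g$ vanishes on $F$.} Then $g=\iota_\theta\beta$ for a formal 1-form $\beta$ without poles, which we may take of weight $e$. The form $\alpha=\beta/g$ belongs to $B$, and $d_\theta\alpha=1+d\alpha$ is invertible and $d_\theta$-closed. So $1=d_\theta(\alpha\wedge(1+d\alpha)^{-1})$, and the ring $H_\theta(B)$ is zero. By (\ref{parity}) the map $H^{ev}_\theta(A)\to H^{ev}_\theta(B)$ is injective. Hence the unit of the ring $H_\theta(A)$ is zero, and so $H_\theta(A)=0$.

\medskip
\noindent{\em Second case: $g$ does not vanish on $F$.} Then $e=0$, so $f$ is not strongly Euler homogeneous at $p$. By proposition \ref{euler} we may apply proposition \ref{noneuler}. Since $g(p)=0$ we have $\dim F\geq1$. Up to the sign of $\theta$, the coordinates can therefore be named $x,y,t,z$, with
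$$w_x>0,\qquad w_y>0,\qquad w_t<0,\qquad w_z=0.$$
A monomial form of weight zero which involves neither $t$ nor $dt$ involves only $z$ and $dz$. In particular $g_0=g|_{t=0}$ is a nonzero element of $z\CC[[z]]$.

Restriction to the $z$-axis gives a surjection
$$\rho:B\lra\CC((z))\oplus\CC((z))\,dz,\qquad\rho\,d_\theta=d\,\rho.$$
If $\eta\in\ker\rho$ has no poles, each of its monomials involves $t$ or $dt$, so $(dt/t)\wedge\eta$ has no poles either. Applying this to $g^r\omega$ and to $dg\wedge\omega$, we see that exterior product with $dt/t$ preserves both $\ker\rho$ and $A\cap\ker\rho$. Its anticommutator with $d_\theta$ is the nonzero constant $w_t$. So these two kernels are exact for $d_\theta$, and it remains to compare the de Rham cohomologies of $\rho(A)$ and $\rho(B)$. We have
$$\rho(A)=\CC[[z]]\oplus z^{-k}\CC[[z]]\,dz,$$
where $k\ge1$ because $\rho(dg/g)$ has a simple pole. If $k=1$, both cohomologies have basis $1$, $dz/z$, and the proof is finished.

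Suppose that $k\ge2$. Then there are a 1-form $\omega\in A$ and a series $\phi\in z\CC[[z]]$ such that
$$\omega_1=\frac{dg}{g}-\phi\,\omega\in\ker\rho.$$
Thus $g\omega_1\equiv\lambda\,dt$ modulo $t$, where $\lambda\in\CC[[x,y,z]]$ has weight $-w_t>0$. So $\lambda$ lies in the prime ideal $(x,y)$, and it is divisible by an irreducible series $h\in(x,y)$; if $\lambda=0$ take $h=x$. For every formal logarithmic derivation $\delta$, the contractions $\omega(\delta)$ and $\omega_1(\delta)$ belong to $\hO_p$, and
$$g_0\cdot\omega_1(\delta)|_{t=0}=\lambda\cdot\delta(t)|_{t=0}.$$
Since $h$ does not divide $g_0$, we get $\omega_1(\delta)\in(t,h)$. It follows that
$$\delta(g)/g=\omega_1(\delta)+\phi\,\omega(\delta)\in(t,h,z).$$
By proposition \ref{noneuler}(1), the radical of $(t,h,z)$ contains $x$ and $y$, so it is the maximal ideal. This is impossible for an ideal with three generators in a local ring of dimension four.
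\end{proof}

\begin{thm}\label{main}
Let $n\le4$, and let $f\in\CC\{x_1,\dots,x_n\}$ be reduced, with $f(0)=0$. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] The morphism $\psi:\Mt\to\cO[1/f]$ is an isomorphism.
\item[(b)] The ideal $Ann_\DD(1/f)$ is generated by operators of order one.
\item[(c)] The inclusion $\Omega^\bullet(\log f)\to\Omega^\bullet[1/f]$ is a quasi-isomorphism near the origin.
\end{enumerate}
\end{thm}
\begin{proof}
We recalled that (a) and (b) are equivalent, and (c) implies (a) by proposition \ref{cone}(2). We prove that (a) implies (c) by induction on $n$. The smooth case is clear, and $n=2$ is the theorem of \cite{CU}.

Let $n=3$ or $4$, and shrink $X$ so that $\psi$ is an isomorphism on it. At a point of $f=0$ outside $Z$ we can drop a variable, so LCT holds there. By proposition \ref{cone}(2), the support $Y$ of the cohomology of $\cQ$ lies in $Z$. If $Y$ is not empty, proposition \ref{cone}(3) gives a smooth point $p$ of $Y$ at which $\widehat Q_p$ is not exact. For $n=3$ this contradicts proposition \ref{low}. For $n=4$ it contradicts propositions \ref{low} and \ref{middle}. So $\cQ$ is exact, and (c) holds.
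\end{proof}

\section{Example in dimension 5 where logarithmic comparison fails.}

For $n=5$, proposition \ref{low} allows cohomology in the two degrees 2 and 3, and the parity argument (\ref{parity}) no longer applies. We show that both degrees do occur for
$$f=(x^3+y^3+z^3)(z+ux+vy)\in\CC\{x,y,z,u,v\}.$$

Let $I=(x,y,z)$, and let $T$ be a small neighbourhood of the origin in the plane $x=y=z=0$, with coordinates $u,v$. For $(u,v)\in T$, the line $z+ux+vy=0$ meets the Fermat cubic $C\subset{\bf P}^2$ transversally in three points. So $f=0$ has normal crossings outside $T$. LCT holds at such points, and the cohomology of $\cQ$ is supported on $T$.

Let $\pi:P={\bf P}^2\times T\to T$ be the projection. Put $S=C\times T$, let $H\subset P$ be the family of lines, and write $\cE^k=\Omega^k_P(\log(S+H))$. The intersection $\Gamma=S\cap H$ is the union of three disjoint sections $\Gamma_1,\Gamma_2,\Gamma_3$ of $\pi$.

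\begin{proposition}\label{images}
For $q\ge1$ we have $R^q\pi_*\cE^k=0$, with the single exception $R^1\pi_*\cE^1\simeq\cO_T$.
\end{proposition}
\begin{proof}
Consider the residue sequence
$$0\lra\Omega^k_P(\log H)\lra\cE^k\lra\Omega_S^{k-1}(\log\Gamma)\lra0.$$
After replacing $z$ by $z+ux+vy$, the divisor $H$ is the product of a line with $T$. So $\Omega^1_P(\log H)\simeq\cO_P(-1)^2\oplus\cO_P^2$. Its exterior powers are sums of copies of $\cO_P$, $\cO_P(-1)$ and $\cO_P(-2)$, which have no higher direct images. Hence
$$R^q\pi_*\cE^k\simeq R^q\pi_*\Omega_S^{k-1}(\log\Gamma)\qquad(q\ge1).$$
This is zero if $k=0$ or $q\ge2$. For $k=q=1$ it is $H^1(C,\cO_C)\otimes\cO_T\simeq\cO_T$.

It remains to treat $q=1$ and $k\ge2$. Write $C$ as the quotient of $\CC$, with coordinate $\zeta$, by a lattice, and let $\Gamma_i$ be given by $\zeta=\zeta_i(u,v)$. By Abel's theorem $\zeta_1+\zeta_2+\zeta_3$ is constant. Two distinct points determine a line, so the map $(\zeta_1,\zeta_2)$ is injective, and it is therefore a coordinate system on $T$. Consider the global forms
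$$e_i=d\zeta-d\zeta_i\qquad(i=1,2,3).$$
Their sum is $3\,d\zeta$, so they are a basis of $\Omega^1_S$. Near $\Gamma_i$, the form $e_i$ is the differential of a local equation of $\Gamma_i$. Consequently
$$\Omega^1_S(\log\Gamma)=\cO_S(\Gamma_1)e_1\oplus\cO_S(\Gamma_2)e_2\oplus\cO_S(\Gamma_3)e_3.$$
For $k\ge2$, the sheaf $\Omega^{k-1}_S(\log\Gamma)$ is thus a sum of line bundles of degree $k-1>0$ on the elliptic fibres, and its first direct image vanishes.
\end{proof}

\begin{thm}\label{example}
For $f=(x^3+y^3+z^3)(z+ux+vy)$ at the origin of $\CC^5$, the morphism $\psi$ is an isomorphism, while
$$H^2(Q_0)\simeq H^3(Q_0)\simeq\CC\{u,v\}.$$
In particular LCT fails. Theorem \ref{main} is false for every $n\ge5$.
\end{thm}
\begin{proof}
We grade forms by means of $\chi=x\partial_x+y\partial_y+z\partial_z$. The ring $\cO$ is flat over $R=\CC\{u,v\}[x,y,z]$, and the two rings agree modulo every power of $I$. So
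$$G^{k,q}=H^q_I(\Omega^k(\log f)_0)$$
is the local cohomology of the graded $R$-module of logarithmic $k$-forms with coefficients in $f^{-1}R$. It is graded, and it vanishes for $q\le1$ by reflexivity.

Since $\iota_\chi(df/f)=4$, the sheaf on $P$ of logarithmic $k$-forms of degree zero is $\cE^k\oplus(df/f)\wedge\cE^{k-1}$, the first summand being the kernel of $\iota_\chi$. By the usual relation between graded local cohomology and cohomology on projective space, the part of degree zero of $G^{k,q}$, for $q\ge2$, is the stalk at the origin of
$$R^{q-1}\pi_*\cE^k\ \oplus\ \frac{df}{f}\wedge R^{q-1}\pi_*\cE^{k-1}.$$
By proposition \ref{images} this is $\CC\{u,v\}$ for $(k,q)=(1,2)$ and $(2,2)$, and zero otherwise. Moreover $\iota_\chi$ maps the second of these two spaces isomorphically onto the first.

We apply proposition \ref{spectral} to each of the modules
$$N=\cO,\qquad N=\DD/\DD(\partial_x,\partial_y,\partial_z)=\cO[\partial_u,\partial_v].$$
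The differential $d_1$ is $d$ for the first and $d+\partial_u\,du\wedge{}+\partial_v\,dv\wedge{}$ for the second. In both cases $d_1\iota_\chi+\iota_\chi d_1$ is multiplication by the degree. So the parts of nonzero degree do not contribute to $E_2$. In degree zero we have $\iota_\chi d_1=-d_1\iota_\chi=0$ on $E_1^{1,2}$, because $E_1^{0,2}=0$. Since $\iota_\chi$ is injective on the degree zero part of $E_1^{2,2}$, it follows that $d_1=0$ in degree zero. Therefore $Q_0\otimes N$ has cohomology only in degrees 2 and 3. For $N=\cO$, both groups are isomorphic to $\CC\{u,v\}$.

Now take the second module $N$. By Kashiwara's lemma, the stalk of $H^j(\cQ)$ at the origin has the form $M_j[\partial_x,\partial_y,\partial_z]$. The Koszul resolution of $N$ shows that the derived tensor product of this stalk with $N$ is $M_j$, placed in degree zero. By (\ref{tensor}) we get $M_j\simeq H^j(Q_0\otimes N)$. Hence $H^4(\cQ)$ and $H^5(\cQ)$ vanish at the origin, and $\psi$ is an isomorphism by proposition \ref{cone}(1).

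For $n>5$, regard $f$ as a germ in $n$ variables. This changes neither the bijectivity of $\psi$ nor the failure of LCT.
\end{proof}

\end{document}
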